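\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage[margin=2.7cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{theoremletters}{Theorem}
\renewcommand{\thetheoremletters}{\Alph{theoremletters}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\one}{\mathbf{1}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\les}{\preccurlyeq}
\newcommand{\ges}{\succcurlyeq}
\renewcommand{\le}{\leqslant}
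\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Multipliers and factorization of Orlicz--Lorentz spaces]{Pointwise multipliers, factorization and normability of Orlicz--Lorentz spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe the space $M(X,Y)$ of pointwise multipliers between two arbitrary Orlicz--Lorentz spaces, and we give a necessary and sufficient condition for the factorization $X\odot M(X,Y)=Y$. The Young functions need not satisfy any growth condition, and the weights need not be monotone or regular. This solves a problem of Kiwerski and Tomaszewski. The description of multipliers holds for all symmetrizations of Musielak--Orlicz spaces. So does the factorization criterion, provided that $X$ has positive lower Boyd index. As an application, we determine which Orlicz--Lorentz spaces are normable, $p$-convex or $q$-concave, which answers a question asked by Montgomery-Smith in 1992.
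\end{abstract}

\maketitle
\tableofcontents

\section{{\bf Introduction}}

\noindent
1.a.\,\,{\bf Goals.}
For two function spaces $X$ and $Y$, let $M(X,Y)$ be the space of all $f$ such that $fg\in Y$ for every $g\in X$. One says that $Y$ {\bf factorizes through} $X$ if every member of $Y$ is such a product, in symbols $X\odot M(X,Y)=Y$. By Lozanovski\u{\i}'s theorem \cite{Loz69}, $L_1$ factorizes through every Banach ideal space. We want to compute $M(X,Y)$, and to decide when factorization holds, for the {\bf Orlicz--Lorentz spaces}
\[
\Lambda_F(w)\coloneqq\Bigl\{f\colon \int_0^\infty F(cf^\star(t))\,w(t)\,dt<\infty\text{ for some }c>0\Bigr\}.
\]
Here $f^\star$ is the non-increasing rearrangement of $f$. We also treat the spaces $\Lambda_\Phi$ in which $F(u)w(t)$ is replaced by a Musielak--Orlicz function $\Phi(t,u)$.
\medskip

\noindent
1.b.\,\,{\bf Orlicz spaces, Lorentz spaces and what lies between.}
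Without weights, both questions have been settled. Put $(G\ominus F)(z)\coloneqq\sup_u\{G(uz)-F(u)\}$. Following the work of Djakov and Ramanujan \cite{DR00} on sequence spaces, the next result was obtained in \cite{LT17}.
\medskip

\noindent
{\bf Theorem.} (Le\'snik and Tomaszewski, 2017).
{\it On $(0,\infty)$ one has $M(L_F,L_G)=L_{G\ominus F}$, and $L_G$ factorizes through $L_F$ if, and only if, $G^{-1}\approx F^{-1}(G\ominus F)^{-1}$.}
\medskip

The formula for multipliers was carried over to Musielak--Orlicz spaces in \cite{LT21}. Kiwerski and Tomaszewski \cite{KT24} extended both statements to Calder\'on--Lozanovski\u{\i} spaces, which covers Orlicz--Lorentz spaces with {\it the same} decreasing weight.

For different weights, the known results concern special situations. Power functions appear in \cite{Rei81}, \cite{Saw90}, \cite{Ray92} and \cite{KLM14}. The K\"othe dual of $\Lambda_F(w)$ with decreasing $w$ was found in \cite{KLR14}. Kolwicz, Le\'snik and Maligranda \cite{KLM19} gave sufficient conditions for symmetrization to commute with multipliers and to preserve factorization. For particular families of embeddings, see \cite{MS92}, \cite{MPT23} and \cite{BRST23}.
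\medskip

\noindent
1.c.\,\,{\bf Two problems.}
The first one comes from \cite[Section~6.2]{KT24}.
\medskip

\noindent
{\bf Problem.} (Kiwerski and Tomaszewski, 2024).
{\it Describe $M(\Lambda_F(w),\Lambda_G(v))$ and decide when $\Lambda_G(v)$ factorizes through $\Lambda_F(w)$.}
\medskip

In \cite[Section~6.3]{KT24} the same is asked for symmetrizations of generalized Calder\'on--Lozanovski\u{\i} spaces, a problem that its authors call the ``ultimate horror''. The spaces $\Lambda_\Phi$ are those built upon $L_1$. The second problem is the first of the four questions in \cite[Section~3]{MS92}.
\medskip

\noindent
{\bf Problem.} (Montgomery-Smith, 1992).
{\it Which Orlicz--Lorentz spaces are normable? Which are $p$-convex, and which are $q$-concave?}
\medskip

For power functions, normability was characterized by Sawyer \cite{Saw90} and by Carro, Garc\'{\i}a del Amo and Soria \cite{CGS96}. Partial results for general $F$ are in \cite{MS95} and \cite{KMP03}. The lack of a characterization was pointed out again in \cite{ACPS18}.
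\medskip

\noindent
1.d.\,\,{\bf Overview.}
Our standing assumption is only that $\Lambda_\Phi$ and $\Lambda_\Psi$ are non-trivial quasi-normed spaces. Write
\[
A(t,u)\coloneqq\int_0^t\Phi(s,u)\,ds\quad\text{and}\quad B(t,u)\coloneqq\int_0^t\Psi(s,u)\,ds .
\]

\begin{theoremletters}[Theorem~\ref{T:mult}]\label{A}
The quasi-norm of $M(\Lambda_\Phi,\Lambda_\Psi)$ is equivalent to the Luxemburg functional of
\[
f\longmapsto\int_0^\infty\ \sup_{t\colon A(t,u)\le1}\Bigl(\int_0^t\bigl[\Psi(s,uf^\star(s))-\Phi(s,u)\bigr]ds\Bigr)_+\frac{du}{u}.
\]
\end{theoremletters}

The role of $G\ominus F$ is played by the function
\begin{equation}\label{E:H}
(B\ominus A)(t,z)\coloneqq\int_0^\infty\sup\bigl\{(B(s,uz)-A(s,u))_+\colon s\le t,\ A(s,u)\le1\bigr\}\frac{du}{u}.
\end{equation}
Inverses are always taken in the second variable.

\begin{theoremletters}[Theorem~\ref{T:fact}]\label{B}
Suppose that $\Lambda_\Phi$ and $\Lambda_\Psi$ are Orlicz--Lorentz spaces, or that $\Lambda_\Phi$ has positive lower Boyd index. Then $\Lambda_\Psi$ factorizes through $\Lambda_\Phi$ if, and only if, there are $C>0$ and non-increasing functions $g_0\in\Lambda_\Phi$ and $f_0\in\Lambda_{B\ominus A}$ such that
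\[
B^{-1}(t,\lambda)\le C\bigl[A^{-1}(t,\lambda)+g_0(t)\bigr]\bigl[(B\ominus A)^{-1}(t,\lambda)+f_0(t)\bigr]
\qquad(t>0,\ 0<\lambda\le1).
\]
\end{theoremletters}

The space $\Lambda_{B\ominus A}$ is introduced in Definition~\ref{D:gauge}. Without the correction terms the statement is false, even for decreasing weights (Example~\ref{X:error}). Theorem~\ref{T:fact} also gives an equivalent test with no unknown functions: one explicit series and one explicit integral must converge. For $p$-convexity this test takes the following form.

\begin{theoremletters}[Theorem~\ref{T:conv} and Lemma~\ref{L:sum}]\label{C}
Let $F(u)/u^\delta$ be non-decreasing for some $\delta>0$, let $W(t)=\int_0^tw$ satisfy $W(2t)\le CW(t)$, and let $0<p<\infty$. For the integers $n$ such that $2^n$ is a value of $W$, put $t_n\coloneqq\min\{t\colon W(t)=2^n\}$ and
\[
K_n(z)\coloneqq\sup\{t_n(uz)^p-2^nF(u)\colon 2^nF(u)\le1\}.
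\]
Then $\Lambda_F(w)$ is $p$-convex if, and only if, there are $C>0$ and a summable sequence $h_n\in(0,1]$ such that
\[
F^{-1}(2^{-n}\mu)\le C(\mu/\lambda)^{1/p}F^{-1}(2^{-n}\lambda)\quad\text{whenever }h_n\le\lambda\le\mu\le1,
\]
and
\[
\int_0^\infty\ \sup_{n\colon K_n(z)\le1}\Bigl(\sum_{m\le n}K_m(z/C)-K_n(z)\Bigr)_+\frac{dz}{z}<\infty .
\]
The case $p=1$ characterizes normability.
\end{theoremletters}

Theorem~\ref{T:conv} also covers concavity, and it does not require $W$ to be doubling.
\medskip

\noindent
1.e.\,\,{\bf Key ideas.}

$\bigstar$ We slice functions horizontally. Monotonicity ties together the values of a decreasing function, but the lengths of its dyadic level sets can be treated as free parameters. We therefore take the Young conjugate in the length, one height at a time. An induction due to Djakov and Ramanujan \cite{DR00} then gives Theorem~\ref{A}.

$\bigstar$ If $fg$ lies above a rectangle, then either $g$ or $f$ lies above a corresponding rectangle. Thus a factorization is a vertex cover in a bipartite graph. We construct $f_0$ and $g_0$ by a pricing procedure modelled on the vertex cover algorithm of Bar-Yehuda and Even \cite{BE81}. These functions are analogous to the integrable error term in the embedding theorem for Musielak--Orlicz spaces \cite{Mus83}.

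$\bigstar$ To construct a factorization we use the classical blocking technique (cf. \cite{GE98}), with blocks on which $\int_0^tw$ doubles. The function $\int_0^tv$ may double arbitrarily many times inside one block. The product form of $B$ allows us to control all these scales at once.
\medskip

\noindent
1.f.\,\,{\bf Outline.}
Section~\ref{S:tool} sets up the language. Theorems~\ref{A} and~\ref{B} are proved in Section~\ref{S:main}. Section~\ref{S:app} contains Theorem~\ref{C} and examples. Section~\ref{S:next} describes what remains open.

\section{{\bf Toolbox}}\label{S:tool}

\subsection{Gauges}

Functions are defined on $(0,\infty)$ with the Lebesgue measure, and $d_f(u)$ is the measure of $\{|f|>u\}$. {\bf Decreasing} means non-negative and non-increasing. A {\bf box} is a function $u\one_{(0,t]}$, and a {\bf step function} is the maximum of finitely many boxes with $t<\infty$. We write $x\les y$ if $x\le Cy$, where $C$ may depend on the spaces but not on the functions or variables involved. If $x\les y\les x$, we write $x\approx y$. We put $\sup\emptyset=0$.

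\begin{definition}[Gauge]\label{D:gauge}
A {\bf gauge} is a function $A\colon(0,\infty)^2\to[0,\infty]$, left-continuous in each variable, such that $A(t,u)$ is non-decreasing in $t$ and $A(t,u)/u$ is non-decreasing in $u$. We set $A(0,u)=A(t,0)=0$ and $A(\infty,u)=\sup_tA(t,u)$. Define
\[
\MM_A(f)\coloneqq\int_0^\infty A(d_f(u),u)\frac{du}{u},\qquad
\norm{f}_A\coloneqq\inf\{c>0\colon\MM_A(f/c)\le1\},
\]
and $\Lambda_A\coloneqq\{f\colon\norm f_A<\infty\}$. The gauge is {\bf admissible} if $0<\norm{\one_{(0,t]}}_A<\infty$ for $0<t<\infty$ and $\norm{f(\cdot/2)}_A\les\norm f_A$.
\end{definition}

Admissibility means exactly that $\Lambda_A$ is a non-trivial quasi-normed space (cf. \cite[Section~2]{KLM19}). For $\lambda>0$ put $A^{-1}(t,\lambda)\coloneqq\sup\{u\ge0\colon A(t,u)\le\lambda\}$. Then $A(t,u)\le\lambda$ if, and only if, $u\le A^{-1}(t,\lambda)$. Moreover, $A^{-1}(t,c\lambda)\le cA^{-1}(t,\lambda)$ for $c\ge1$. The inverse of an admissible gauge is positive and finite.

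\begin{lemma}\label{L:basic}
Let $A$ be a gauge and let $g,g_1,g_2,\dots$ be decreasing.
\begin{itemize}
\item[(a)] $\MM_A(cf)\le c\MM_A(f)$ for $0<c\le1$, and $\MM_A(\liminf|f_n|)\le\liminf\MM_A(f_n)$. In particular, $\norm f_A\le1$ if, and only if, $\MM_A(f)\le1$.
\item[(b)] $\MM_A(\sup_ig_i)\le\sum_i\MM_A(g_i)$, and $\MM_A(u\one_{(0,t]})\le A(t,u)$.
\item[(c)] If $\theta>0$ and $g\ge\theta2^{k+1}$ on $(0,s_k)$ for all $k$ from some set of integers, then $\sum_kA(s_k,\theta2^k)\le\MM_A(g)$. In particular, $g(t)\le2A^{-1}(t,1)$ if $\norm g_A\le1$.
\item[(d)] If $s_k=d_g(2^{k+1})$, then $g\le4\sup_k2^k\one_{(0,s_k]}$ and $\sum_kA(s_k,2^k)\le\MM_A(g)$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) follows from a change of variables and Fatou's lemma. For (b), note that $d_{\sup g_i}=\sup d_{g_i}$ and $\int_0^uA(t,v)\,dv/v\le A(t,u)$. In (c), we have $d_g\ge s_k$ on $(\theta2^k,\theta2^{k+1})$, so this interval contributes at least $A(s_k,\theta2^k)$ to $\MM_A(g)$. Finally, $g(t)>2^{k+1}$ implies $t\le d_g(2^{k+1})$, and so (d) follows from (c).
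\end{proof}

We refer to the second inequality in (a) as the {\bf Fatou property}. If $g$ is a step function, finitely many $k$ suffice in (d), and the supremum there does not exceed $g$.

\subsection{Orlicz--Lorentz spaces and their relatives}

Let $\Phi(s,u)\in[0,\infty]$ be measurable in $s$, and convex and left-continuous in $u$, with $\Phi(s,0)=0$. Then $A(t,u)=\int_0^t\Phi(s,u)\,ds$ is a gauge, and Fubini's theorem gives
\begin{equation}\label{E:MO}
\int_0^\infty\Phi\bigl(s,\tfrac12f^\star(s)\bigr)ds\le\MM_A(f)=\int_0^\infty\!\!\int_0^{f^\star(s)}\Phi(s,u)\frac{du}{u}\,ds\le\int_0^\infty\Phi(s,f^\star(s))\,ds .
\end{equation}
Hence $\Lambda_\Phi=\Lambda_A$.

An {\bf Orlicz--Lorentz gauge} is a gauge $W(t)F(u)$ with $W\colon(0,\infty)\to(0,\infty)$ continuous and non-decreasing. For $W(t)=\int_0^tw$ it generates $\Lambda_F(w)$. The function $F$ may vanish near zero or jump to infinity. We also allow $W$ to be constant on $[1,\infty)$ or on $(0,1]$. These two choices model spaces on $[0,1]$ and sequence spaces, respectively.

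\begin{remark}[Non-convex functions]\label{R:delta}
Suppose only that $A(t,u)/u^\delta$ is non-decreasing in $u$, for some $\delta>0$. The substitution $f\mapsto|f|^\delta$ replaces $A$ by the gauge $A(t,u^{1/\delta})$. It commutes with multipliers and products, raises inverses to the power $\delta$, and multiplies $du/u$ by a constant. A constant factor in a gauge or a modular can be absorbed by rescaling its argument. Therefore the results below remain true in this generality, with other numerical constants. Up to equivalence, this includes all dilatory functions $F$ of \cite{MS92}.
\end{remark}

\subsection{Multipliers and products}

From now on, $A$ and $B$ are admissible gauges and
\[
X\coloneqq\Lambda_A,\qquad Y\coloneqq\Lambda_B,\qquad M\coloneqq M(X,Y),\qquad\norm f_M\coloneqq\sup_{\norm g_A\le1}\norm{fg}_B .
\]
We record the routine reduction to decreasing functions.

\begin{lemma}\label{L:red}
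\begin{itemize}
\item[(a)] We have $\norm f_M\approx\sup\norm{f^\star g}_B$, where the supremum runs over step functions $g$ with $\norm g_A\le1$. Also, $\norm{f(\cdot/2)}_M\les\norm f_M$.
\item[(b)] $X\odot M=Y$ if, and only if, there is $C$ such that every step function $y$ with $\norm y_B\le1$ satisfies $y\le fg$ for some decreasing $f,g$ with $\norm f_M\le C$ and $\norm g_A\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The upper bound for $\norm f_M$ follows from $(fg)^\star(t)\le f^\star(t/2)g^\star(t/2)$ and the Fatou property. For the lower bound, take step functions $g$ and $\varphi\le f^\star/2$, and let $\tau_1<\dots<\tau_N$ be their jump points. Choose increasing sets $E_i$ of measure $\tau_i$ on which $|f|\ge\varphi(\tau_i)$. Then $\tilde g=\max_ig(\tau_i)\one_{E_i}$ is equimeasurable with $g$, and $(f\tilde g)^\star\ge\varphi g$ almost everywhere. Now let $\varphi\uparrow f^\star/2$. The last assertion holds because $f^\star(t/2)g(t)\le(f^\star g)(t/2)$.

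(b) Let $X\odot M=Y$, and suppose that $y_n$ violates the condition with $C=4^n$. The function $y=\sup_{n\ge1}2^{-n}y_n$ belongs to $Y$, so $y=fg$ with $f\in M$ and $g\in X$. Then $y_n\le2^nf^\star(\cdot/2)g^\star(\cdot/2)$, where we take left-continuous versions. For large $n$ this is a contradiction.

Conversely, let $y\in Y$ and approximate $y^\star$ from below by step functions. Their factors are decreasing and pointwise bounded, as one sees by testing on boxes. Helly's selection theorem and the Fatou property give $y^\star\le fg$ almost everywhere, with decreasing $f\in M$ and $g\in X$. By Ryff's theorem \cite[Section~2.7]{BS88}, on the set $\{|y|>y^\star(\infty)\}$ we have $|y|=y^\star\circ\sigma$ for a measure preserving map $\sigma$. Put $\sigma=\infty$ elsewhere. Then $|y|\le(f\circ\sigma)(g\circ\sigma)$, while $(f\circ\sigma)^\star\le f^\star$ and $(g\circ\sigma)^\star\le g^\star$. Hence $y\in X\odot M$.
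\end{proof}

\section{{\bf Main results}}\label{S:main}

\subsection{Embeddings and pointwise multipliers}

For an arbitrary gauge $D$, put
\[
[D:A]\coloneqq\int_0^\infty\sup\bigl\{(D(t,u)-A(t,u))_+\colon t>0,\ A(t,u)\le1\bigr\}\frac{du}{u}.
\]
By left-continuity, rational $t$ suffice here, so the integrand is measurable. The next lemma says that $\Lambda_A\hookrightarrow\Lambda_D$ if, and only if, $[D(\cdot,c\,\cdot):A]\le1$ for some $c>0$.

\begin{lemma}\label{L:emb}
\begin{itemize}
\item[(a)] If $\MM_A(g)\le1$, then $\MM_D(g/2)\le1+[D:A]$.
\item[(b)] If $\MM_D(2g)\le1$ for all step functions $g$ with $\MM_A(g)\le2$, then $[D:A]\le1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $e(u)$ be the supremum in the definition of $[D:A]$.

(a) By Lemma~\ref{L:basic}(c), $A(d_{g/2}(u),u)\le1$ for every $u$. Hence $D(d_{g/2}(u),u)\le A(d_{g/2}(u),u)+e(u)$, and it remains to integrate.

(b) Fix $1\le\theta<2$ and put $u_k=\theta2^k$. For $k$ in a finite set, let $s_k$ satisfy $A(s_k,u_k)\le\min\{1,D(s_k,u_k)\}$. We show, by induction on the size of this set, that $\sum_kD(s_k,u_k)\le1$. Removing one index and using the inductive hypothesis, we get $\sum_kA(s_k,u_k)\le2$. Thus $g=\max_ku_k\one_{(0,s_k]}$ has $\MM_A(g)\le2$, and Lemma~\ref{L:basic}(c) yields $\sum_kD(s_k,u_k)\le\MM_D(2g)\le1$.

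Consequently, $\sum_ke(\theta2^k)\le1$. Integration against $d\theta/\theta$ completes the proof.
\end{proof}

For a measurable function $f$, define the gauge $B_f$ and the functional $\NN$ by
\[
B_f(t,u)\coloneqq\MM_B(uf^\star\one_{(0,t]})\quad\text{and}\quad\NN(f)\coloneqq[B_f:A].
\]
In view of \eqref{E:MO}, the following result contains Theorem~\ref{A}.

\begin{theorem}[Pointwise multipliers]\label{T:mult}
For any admissible gauges $A$ and $B$,
\[
\norm f_M\approx\inf\{c>0\colon\NN(f/c)\le1\}.
\]
\end{theorem}

\begin{proof}
We claim that, for decreasing $f$ and $g$,
\begin{equation}\label{E:Bf}
\MM_B(fg/4)\le\MM_{B_f}(g)\le\MM_B(fg).
\end{equation}
With $s_k$ as in Lemma~\ref{L:basic}(d), we have $fg/4\le\sup_k2^kf\one_{(0,s_k]}$. So $\MM_B(fg/4)\le\sum_kB_f(s_k,2^k)\le\MM_{B_f}(g)$.

For the second inequality, take $f$ and $g$ right-continuous and write
\[
\MM_{B_f}(g)=\int_0^\infty\!\!\int_0^\infty B\bigl(\min\{d_f(v/u),d_g(u)\},v\bigr)\frac{du}{u}\frac{dv}{v}.
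\]
Fix $v$. The minimum exceeds $t$ precisely when $v/f(t)<u<g(t)$. This set of $u$ has logarithmic measure $\log_+(f(t)g(t)/v)$, and so does the set $\{r>v\colon d_{fg}(r)>t\}$. Hence the inner integral equals $\int_v^\infty B(d_{fg}(r),v)\,dr/r$. By Fubini's theorem,
\[
\MM_{B_f}(g)=\int_0^\infty\!\!\int_0^rB(d_{fg}(r),v)\frac{dv}{v}\frac{dr}{r}\le\int_0^\infty B(d_{fg}(r),r)\frac{dr}{r},
\]
which proves \eqref{E:Bf}.

If $\NN(f)\le1$ and $g$ is a step function with $\norm g_A\le1$, then \eqref{E:Bf} and Lemma~\ref{L:emb}(a) give $\MM_B(f^\star g/8)\le2$. Thus $\norm{f^\star g}_B\le16$. Conversely, if $\norm{f^\star g}_B\le\frac14\norm g_A$ for all step functions $g$, then \eqref{E:Bf} and Lemma~\ref{L:emb}(b) give $\NN(f)\le1$. Now apply Lemma~\ref{L:red}(a).
\end{proof}

\subsection{Two generalized Young conjugates}

\begin{notation}
Let $H\coloneqq B\ominus A$ be given by \eqref{E:H}, and put
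\[
K(t,z)\coloneqq\sup\{B(t,uz)-A(t,u)\colon u\ge0,\ A(t,u)\le1\},\qquad
R(t,\lambda)\coloneqq\frac{B^{-1}(t,\lambda)}{A^{-1}(t,\lambda)} .
\]
\end{notation}

Thus $K$ is the usual truncated conjugate with $t$ frozen, while $H$ takes all $s\le t$ into account. For $c\le1$ we have $B(s,cuz)-A(s,u)\le c\,[B(s,uz)-A(s,u)]$. Together with monotone convergence, this shows that $H$ is a gauge, though possibly not an admissible one. The function $K$ behaves like a gauge in the second variable, and we define $K^{-1}$ accordingly.

\begin{lemma}\label{L:Young}
\begin{itemize}
\item[(a)] $\MM_H(f)\le\NN(2f)$. In particular, $M\hookrightarrow\Lambda_H$.
\item[(b)] For $0<t\le\infty$ and $z>0$ there are $e_k\ge0$ with $\sum_ke_k\le2H(t,z)$ and
\[
B(s,2^{k-1}z)\le A(s,2^k)+e_k\quad\text{whenever }s\le t\text{ and }A(s,2^k)\le1 .
\]
\item[(c)] For $0<\lambda\le1$ we have $H^{-1}(t,\lambda)\le8K^{-1}(t,\lambda)$ and
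\[
\inf_{\lambda\le\mu\le1}R(t,\mu)\le K^{-1}(t,\lambda)\le2\inf_{\lambda\le\mu\le1}R(t,\mu).
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $e(t,z,u)$ be the supremum in \eqref{E:H}.

(a) Fix $u>0$ and $1\le\theta<2$, and put $z_j=\theta2^j$. Take finitely many $s_j\le d_f(z_j)$ with $A(s_j,u)\le1$, and let $s$ be the largest of them. By Lemma~\ref{L:basic}(c),
\[
\sum_j\bigl[B(s_j,uz_j)-A(s_j,u)\bigr]\le B_{2f}(s,u)-A(s,u).
\]
So $\sum_je(d_f(z_j),z_j,u)$ is at most the integrand of $\NN(2f)$ at $u$. Integrate in $\theta$ and $u$.

(b) For such $s$ and for $2^{k-1}<u<2^k$, we have $B(s,2^{k-1}z)\le A(s,2^k)+e(t,z,u)$. Let $e_k$ be the mean of $e(t,z,\cdot)$ over this interval with respect to $du/u$.

(c) If $A(t,u)\le1$ and $2^k\le u<2^{k+1}$, then (b) gives $B(t,uz/4)\le A(t,u)+2H(t,z)$. So $K(t,z/8)\le H(t,z)$, which is the first assertion.

Let $K(t,z)\le\lambda\le\mu\le1$. Then $B(t,zA^{-1}(t,\mu))\le2\mu$, and so $z\le2R(t,\mu)$. Conversely, let $z\le R(t,\mu)$ for all $\mu\in[\lambda,1]$, and let $A(t,u)\le1$. With $\mu=\max\{\lambda,A(t,u)\}$ we get $B(t,uz)\le\mu\le A(t,u)+\lambda$. Thus $K(t,z)\le\lambda$.
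\end{proof}

\subsection{A covering theorem}

The next result converts the existence of a factorization for each function into a single pointwise inequality. It holds for all admissible gauges.

\begin{theorem}\label{T:cover}
If $X\odot M=Y$, then there are decreasing functions $g_0\in X$ and $f_0\in\Lambda_H$ such that
\begin{equation}\label{E:box}\tag{$\clubsuit$}
B^{-1}(t,\lambda)\les\bigl[A^{-1}(t,\lambda)+g_0(t)\bigr]\bigl[H^{-1}(t,\lambda)+f_0(t)\bigr]\qquad(t>0,\ 0<\lambda\le1).
\end{equation}
\end{theorem}

\begin{proof}
By Lemmas~\ref{L:red}(b) and~\ref{L:Young}(a), there is $L$ with the following property. For each step function $y$ with $\MM_B(y)\le2$ there are decreasing $f,g$ such that
\begin{equation}\label{E:hyp}
y\le Lfg\quad\text{and}\quad\MM_A(g)+\MM_H(f)\le\tfrac12 .
\end{equation}

{\bf Step 1: Setting prices.}
To a triple $i=(t,k,j)$, with $t>0$ rational and $k,j\in\mathbb Z$, attach the numbers
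\[
\alpha_i\coloneqq A(t,2^k),\qquad\gamma_i\coloneqq H(t,2^j),\qquad\beta_i\coloneqq B(t,4L2^{k+j}).
\]
Call $i$ {\bf bad} if $\beta_i\le\min\{1,\alpha_i,\gamma_i\}$. We keep {\bf prices} $p_k$ and $q_j$, all initially zero. Call $i$ {\bf covered} if $\alpha_i\le2p_k$ or $\gamma_i\le2q_j$.

Enumerate the bad triples and inspect them in turn. If the current triple $i=(t,k,j)$ is covered, do nothing. Otherwise {\bf select} it, and add
\[
\omega_i\coloneqq\tfrac12\min\{\alpha_i,\gamma_i\}
\]
to both $p_k$ and $q_j$. Immediately after this operation $i$ is covered, and
\begin{equation}\label{E:price}
p_k\le\alpha_i\quad\text{and}\quad q_j\le\gamma_i .
\end{equation}

{\bf Step 2: The total price is bounded.}
Let $S$ be the set of triples selected up to some moment. We prove by induction that $\sum_{i\in S}\omega_i\le\frac12$. The newest triple has $\beta_i\le1$. The earlier ones satisfy $\sum\beta_i\le2\sum\omega_i\le1$. Therefore
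\[
y\coloneqq\max_{(t,k,j)\in S}4L2^{k+j}\one_{(0,t]}
\]
has $\MM_B(y)\le2$. Take $f$ and $g$ from \eqref{E:hyp}. For every $(t,k,j)\in S$ we have $g(t)\ge2^{k+1}$ or $f(t)\ge2^{j+1}$. Split $S$ accordingly into $S'$ and $S''$.

For each $k$ that occurs in $S'$, let $i(k)$ be the most recently selected member of $S'$ with this $k$. Just after its selection, the price $p_k$ included $\omega_i$ for all members of $S'$ with this $k$. Hence, by \eqref{E:price} and Lemma~\ref{L:basic}(c),
\[
\sum_{i\in S'}\omega_i\le\sum_k\alpha_{i(k)}\le\MM_A(g).
\]
In the same way, $\sum_{i\in S''}\omega_i\le\MM_H(f)$. Now \eqref{E:hyp} closes the induction.

{\bf Step 3: The correction terms.}
Let $p_k$ and $q_j$ now denote the limits of the prices. Both sequences have sum at most $\frac12$, and every bad triple is covered. Define
\[
g_0(t)\coloneqq\sup\{2^k\colon A(t,2^k)\le2p_k\},\qquad f_0(t)\coloneqq\sup\{2^j\colon H(t,2^j)\le2q_j\}.
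\]
These functions are decreasing. By Lemma~\ref{L:basic}(b), $\MM_A(g_0)\le1$ and $\MM_H(f_0)\le1$. Moreover, $g_0\le A^{-1}(\cdot,1)$ and $f_0\le H^{-1}(\cdot,1)$, so both brackets in \eqref{E:box} are finite by Lemma~\ref{L:Young}(c).

Fix $t>0$ and $0<\lambda\le1$. Take any $k,j$ with $2^k>A^{-1}(t,\lambda)+g_0(t)$ and $2^j>H^{-1}(t,\lambda)+f_0(t)$. Then
\[
A(t,2^k)>\max\{\lambda,2p_k\}\quad\text{and}\quad H(t,2^j)>\max\{\lambda,2q_j\}.
\]
By left-continuity, the same holds for some rational $t'<t$. The triple $i=(t',k,j)$ is not covered, so it is not bad, and therefore $\beta_i>\lambda$. This gives $B^{-1}(t,\lambda)<4L2^{k+j}$. Taking the infimum over $k$ and $j$, we obtain \eqref{E:box} with the constant $16L$.
\end{proof}

\subsection{Blocks}

\begin{notation}\label{N:cases}
We consider two situations.

{\bf Case I.} $A(t,u)=W(t)F(u)$ and $B(t,u)=V(t)G(u)$ are Orlicz--Lorentz gauges. Here we put $J_n\coloneqq\{t\colon2^n\le W(t)<2^{n+1}\}$.

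{\bf Case II.} $X$ has {\bf positive lower Boyd index}, that is, $\norm{g(2^j\cdot)}_A\les2^{-2\varepsilon j}\norm g_A$ for some $\varepsilon>0$ and all $j\ge0$. Here we put $J_n\coloneqq[2^n,2^{n+1})$.

In both cases $n$ runs over the integers with $J_n\ne\emptyset$, and $t_n\coloneqq\inf J_n$. If $t_n>0$, then $t_n\in J_n$. If $t_n=0$, which can happen only for the first block in Case~I, the terms containing $t_n$ are omitted.
\end{notation}

\begin{lemma}\label{L:scale}
In both cases there is $C_0\ge1$ such that, for all decreasing $g$ with $\norm g_A\le1$,
\[
\sum_n\sup_{t\in J_n}A(t,g(t)/C_0)\le1 .
\]
\end{lemma}

\begin{proof}
It is enough to bound this sum by some constant and then enlarge $C_0$.

$\bigstar$ Case I. Take $s_k$ from Lemma~\ref{L:basic}(d), discarding those equal to zero. For $t\in J_n$ we have $A(t,g(t)/4)\le2^{n+1}\sum_{k\colon W(s_k)\ge2^n}F(2^k)$. The sum of these bounds over $n$ is at most $4\sum_kA(s_k,2^k)\le4$.

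$\bigstar$ Case II. Put $\hat g(t)=\sup_{j\ge0}2^{\varepsilon j}g(2^{j-1}t)$. By Lemma~\ref{L:basic}(a) and (b), $\norm{\hat g}_A\le C$. Moreover, $g\le\hat g(2^{n+1})$ on $J_n$, and $\hat g(2t)\le2^{-\varepsilon}\hat g(t)$. So each interval $[2^{k+1},2^{k+2})$ contains $\hat g(2^{n+1})/C$ for at most $1+1/\varepsilon$ values of $n$. Lemma~\ref{L:basic}(c) now gives $\sum_nA(2^{n+1},\hat g(2^{n+1})/4C)\le1+1/\varepsilon$.
\end{proof}

\begin{lemma}\label{L:block}
In both cases, if $\varphi=\max_nz_n\one_{(0,t_n]}$ is a finite maximum and $\sum_nH(t_n,z_n)\le1$, then $\norm\varphi_M\les1$.
\end{lemma}

\begin{proof}
By Lemmas~\ref{L:red}(a), \ref{L:basic}(d) and~\ref{L:scale}, it suffices to bound $\norm{\varphi g}_B$ for step functions $g=\max_k2^k\one_{(0,s_k]}$ with $\sum_kA(s_k,2^k)\le1$ and $\sum_nA(t_n,g(t_n))\le1$.

The product $\varphi g$ is the maximum of the boxes $\varphi(\tau)g(\tau)\one_{(0,\tau]}$ over its jump points $\tau$. For each $\tau$ choose $(n,k)$ with $\varphi(\tau)=z_n$, $\tau\le t_n$ and $g(\tau)=2^k$. Different jump points give different pairs. Also, either $\tau=s_k$ or $\tau$ is one of the points $t_m$, so $\sum_\tau A(\tau,g(\tau))\le2$. Applying Lemma~\ref{L:Young}(b) to each $(t_n,z_n)$, we get
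\[
\MM_B(\varphi g/2)\le\sum_\tau B\bigl(\tau,\tfrac12\varphi(\tau)g(\tau)\bigr)\le\sum_\tau A(\tau,g(\tau))+2\sum_nH(t_n,z_n)\le4 .\qedhere
\]
\end{proof}

\begin{corollary}
In Case II, $M(\Lambda_A,\Lambda_B)=\Lambda_{B\ominus A}$.
\end{corollary}

\begin{proof}
One embedding is Lemma~\ref{L:Young}(a). For the other, let $f$ be a step function with $\MM_H(f)\le1$, and take the boxes from Lemma~\ref{L:basic}(d). Round their lengths down to powers of two, and keep only the highest box of each length. We obtain $\varphi$ as in Lemma~\ref{L:block} with $f\le4\varphi(\cdot/2)$. Hence $\norm f_M\les1$, and the Fatou property finishes the proof.
\end{proof}

\subsection{Factorization}

\begin{theorem}[Factorization]\label{T:fact}
In each of the two cases of Notation~\ref{N:cases}, the following are equivalent.
\begin{itemize}
\item[(1)] $X\odot M(X,Y)=Y$.
\item[(2)] Inequality \eqref{E:box} holds for some decreasing $g_0\in X$ and $f_0\in\Lambda_H$.
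\item[(3)] For some $C>0$, both
\begin{equation}\label{E:3a}\tag{$\heartsuit$}
\sum_n\sup\bigl\{\lambda\le1\colon B^{-1}(t,\lambda)>CA^{-1}(t,\lambda)K^{-1}(t,\lambda)\text{ for some }t\in J_n\bigr\}<\infty
\end{equation}
and
\begin{equation}\label{E:3b}\tag{$\diamondsuit$}
\int_0^\infty\ \sup_{n\colon K(t_n,z)\le1}\bigl(H(t_n,z/C)-K(t_n,z)\bigr)_+\frac{dz}{z}<\infty .
\end{equation}
\end{itemize}
\end{theorem}

\begin{proof}
Write $a=A^{-1}$ and $b=B^{-1}$. Both conditions in (3) persist when $C$ increases. By Lemma~\ref{L:Young}(c), $R(t,1)\le K^{-1}(t,1)$. So, for $C\ge1$, condition \eqref{E:3a} says that there is a summable sequence $h_n\in(0,1]$ with
\begin{equation}\label{E:h}
R(t,\lambda)\le CK^{-1}(t,\lambda)\qquad(t\in J_n,\ h_n\le\lambda\le1).
\end{equation}
The implication (1)$\Rightarrow$(2) is Theorem~\ref{T:cover}.
\smallskip

{\bf Proof of (2)$\Rightarrow$(3).}
We may assume that $\MM_H(f_0)\le1$. Cover $f_0/4$ by boxes as in Lemma~\ref{L:basic}(d), apply Lemma~\ref{L:Young}(b) to each box, and add the errors. We obtain $e_k\ge0$ with $\sum_ke_k\le2$ and
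\begin{equation}\label{E:f0}
B(t,2^kf_0(t)/8)\le A(t,2^k)+e_k\quad\text{whenever }A(t,2^k)\le1 .
\end{equation}
The decreasing function $g_1(t)\coloneqq\sup\{2^k\colon A(t,2^k)\le e_k\}$ has $\MM_A(g_1)\le2$. By Lemma~\ref{L:scale}, there is a summable sequence $h_n\in(0,1]$ such that $g_0(t)+g_1(t)\les a(t,h_n)$ for $t\in J_n$. Thus \eqref{E:box} implies
\begin{equation}\label{E:R}
R(t,\lambda)\les H^{-1}(t,\lambda)+f_0(t)\qquad(t\in J_n,\ h_n\le\lambda\le1).
\end{equation}

Let $t\in J_n$ and $h_n\le\lambda\le\mu\le1$, and choose $k$ with $2^k\le a(t,\mu)<2^{k+1}$. If $2^k\le g_1(t)$, then $a(t,\mu)\les a(t,\lambda)$, and so $R(t,\lambda)\les R(t,\mu)$. Otherwise $e_k<A(t,2^k)\le\mu$, and \eqref{E:f0} gives $f_0(t)\le32R(t,\mu)$. Since also $H^{-1}(t,\lambda)\le16R(t,\mu)$, inequality \eqref{E:R} again yields $R(t,\lambda)\les R(t,\mu)$. By Lemma~\ref{L:Young}(c), this proves \eqref{E:h}.

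To prove \eqref{E:3b}, put $f_1\coloneqq\max\{f_0,\sup_nH^{-1}(t_n,h_n)\one_{(0,t_n]}\}$. Then $\MM_H(f_1)\le1+\sum_nh_n$. Suppose that $K(t_n,z)\le1$, and let $\lambda=\max\{h_n,K(t_n,z)\}$. By Lemma~\ref{L:Young}(c) and \eqref{E:R},
\[
z\le2R(t_n,\lambda)\le C\max\{H^{-1}(t_n,\lambda),f_0(t_n)\}.
\]
Hence either $H(t_n,z/C)\le K(t_n,z)$ or $z/C\le f_1(t_n)$. In the latter case $t_n\le d_{f_1}(z/2C)$. So the integrand of \eqref{E:3b}, with the constant $2C$, is at most $H(d_{f_1}(z/2C),z/2C)$. The integral is therefore at most $\MM_H(f_1)$.
\smallskip

{\bf Proof of (3)$\Rightarrow$(1).}
We check the condition of Lemma~\ref{L:red}(b). By Lemma~\ref{L:basic}(d), it is enough to factorize a step function
\[
y=\max_l2^l\one_{(0,r_l]}\quad\text{with}\quad\sum_lB(r_l,2^l)\le1 .
\]
Let $y_n$ be the maximum of the boxes with $r_l\in J_n$. From now on, $n$ runs over the finitely many indices with $y_n\neq0$. Put
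\[
\lambda_n\coloneqq\max\Bigl\{h_n,\sum_{r_l\in J_n}B(r_l,2^l)\Bigr\},\qquad z_n\coloneqq K^{-1}(t_n,\lambda_n),\qquad\varphi\coloneqq\max_nz_n\one_{(0,t_n]} .
\]
Then $\lambda_n\le1$ and $\sum_n\lambda_n\les1$. If $t_n>0$, then by \eqref{E:h},
\begin{equation}\label{E:top}
y_n\le b(t_n,\lambda_n)\le Cz_na(t_n,\lambda_n).
\end{equation}

{\bf Step 1: Between the blocks.}
We claim that $\norm\varphi_M\les1$. Averaging the integrand of \eqref{E:3b} over $(2^{j-1},2^j)$, we get a fixed summable sequence $\varepsilon_j$ with
\[
H(t_n,2^{j-1}/C)\le K(t_n,2^j)+\varepsilon_j\quad\text{whenever }K(t_n,2^j)\le1 .
\]
For each $j$ such that $[2^j,2^{j+1})$ contains some $z_n$, let $n(j)$ be the largest such $n$. The indices $n(j)$ are distinct, and $K(t_{n(j)},2^j)\le\lambda_{n(j)}$. Therefore
\[
\sum_jH(t_{n(j)},2^{j-1}/C)\le\sum_n\lambda_n+\sum_j\varepsilon_j\les1 .
\]
Since $\varphi\le2\max_j2^j\one_{(0,t_{n(j)}]}$, the claim follows from Lemma~\ref{L:block} after rescaling.

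{\bf Step 2: Conclusion in Case II.}
Let $g=\max_na(t_n,\lambda_n)\one_{(0,t_n]}$, so that $\MM_A(g)\le\sum_n\lambda_n$. The function $y_n$ is supported in $(0,2t_n)$. Hence \eqref{E:top} gives $y\le C\varphi(\cdot/2)g(\cdot/2)$, which is the required factorization.

{\bf Step 3: Inside the blocks in Case I.}
Put $x_n=F^{-1}(2^{-n-1}\lambda_n)$, so that $x_n\le a(t,\lambda_n)\le2x_n$ on $J_n$. Define the decreasing functions
\[
g\coloneqq\max_nx_n\one_{\{W<2^{n+1}\}}\quad\text{and}\quad f\coloneqq\max_ny_n/x_n .
\]
Then $y\le fg$ and $\MM_A(g)\le\sum_n\lambda_n$. It remains to show that $\norm f_M\les1$.

Let $g'$ be a step function with $\norm{g'}_A\le1$. By Lemma~\ref{L:scale}, there are $\mu_n\in[\lambda_n,1]$ with $\sum_n\mu_n\les1$ and $g'(t)\le C_0a(t,\mu_n)$ on $J_n$. Put $\tau_n=F^{-1}(2^{-n-1}\mu_n)/x_n$. On $J_n$ we have $g'y_n/x_n\le2C_0\tau_ny_n$. To the left of $J_n$ we have $y_n/x_n\le2C\varphi$ by \eqref{E:top}, and to the right of $J_n$ the function $y_n$ vanishes. Thus
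\[
fg'\les\max\{\varphi g',\max_n\tau_ny_n\}.
\]
By Step 1 and Lemma~\ref{L:basic}(b), it suffices to prove that
\begin{equation}\label{E:inside}
\MM_B(\tau_ny_n/4C)\le2\mu_n .
\end{equation}
For $t\in J_n$, \eqref{E:h} and Lemma~\ref{L:Young}(c) give $R(t,\lambda_n)\le2CR(t,\mu_n)$. Hence $\tau_nb(t,\lambda_n)\le4Cb(t,\mu_n)$, that is,
\begin{equation}\label{E:impl}
V(t)G(u)\le\lambda_n\quad\Longrightarrow\quad V(t)G(\tau_nu/4C)\le\mu_n\qquad(t\in J_n).
\end{equation}
Let $r$ be the largest $r_l$ in $J_n$. We divide the boxes of $y_n$ into two groups.

$\bigstar$ The boxes with $V(r)G(2^l)\le\lambda_n$. By \eqref{E:impl}, after multiplication by $\tau_n/4C$ they all lie under the single box $b(r,\mu_n)\one_{(0,r]}$. Its modular is at most $\mu_n$.

$\bigstar$ The boxes with $V(r)G(2^l)>\lambda_n$. Since $V(r_l)G(2^l)\le\lambda_n$ and $V$ is continuous, there is $t\in[r_l,r]\subset J_n$ with $V(t)G(2^l)=\lambda_n$. At this point \eqref{E:impl} gives
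\[
G(\tau_n2^l/4C)\le\frac{\mu_n}{V(t)}=\frac{\mu_n}{\lambda_n}G(2^l).
\]
Multiplying by $V(r_l)$ and summing over $l$, we see that these boxes also contribute at most $\mu_n$.

This proves \eqref{E:inside} and the theorem.
\end{proof}

\section{{\bf Applications}}\label{S:app}

\subsection{Normability, convexity and concavity}

A quasi-normed ideal space is {\bf $p$-convex} if $\norm{(\sum_i|f_i|^p)^{1/p}}\les(\sum_i\norm{f_i}^p)^{1/p}$ for all finite families. It is {\bf $p$-concave} if the reverse inequality holds. It is normable if, and only if, it is $1$-convex. The link with factorization is known (see Reisner \cite{Rei81} and Schep \cite{Sch10}).

\begin{lemma}\label{L:RS}
Let $Z$ be a Banach ideal space with the Fatou property, and let $1<p<\infty$. Then $Z$ is $p$-convex if, and only if, $Z\odot M(Z,L_p)=L_p$. It is $p$-concave if, and only if, $L_p\odot M(L_p,Z)=Z$.
\end{lemma}

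\begin{proof}
By \cite[Section~3]{Sch10}, $E_0\odot M(E_0,E_1)=E_1$ whenever $E_0$ is $p$-convex and $E_1$ is $p$-concave, both with constant one, and $E_0$ has the Fatou property. After the standard renorming (use \cite[Proposition~1.d.8]{LT79} and pass to the second K\"othe dual), this gives both ``only if'' parts.

If $Z\odot M(Z,L_p)=L_p$, then the cancellation law $M(E\odot E_0,E\odot E_1)=M(E_0,E_1)$ for Banach ideal spaces with the Fatou property \cite[Theorem~4]{KLM14} gives $Z=M(M(Z,L_p),L_p)$. Every space of multipliers into $L_p$ is $p$-convex.

If $L_p\odot M(L_p,Z)=Z$, write $y=(\sum_i|y_i|^p)^{1/p}$ as $fg$ with $\norm f_{M(L_p,Z)}\norm g_p\les\norm y_Z$. Then $y_i=f\cdot gy_i/y$ and $\sum_i\norm{gy_i/y}_p^p\le\norm g_p^p$. So $Z$ is $p$-concave.
\end{proof}

\begin{theorem}[Solution of Montgomery-Smith's problem]\label{T:conv}
Let $Z$ be a non-trivial quasi-normed Orlicz--Lorentz space generated by $W(t)F(u)$, where $F(u)/u^\delta$ is non-decreasing for some $\delta>0$. Let $0<p<\infty$, and use the blocks of Case~I.
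\begin{itemize}
\item[(1)] $Z$ is $p$-convex if, and only if, \eqref{E:3a} and \eqref{E:3b} hold for some $C$ with $A(t,u)=W(t)F(u)$ and $B(t,u)=tu^p$. For $p=1$ this characterizes normability.
\item[(2)] $Z$ is $p$-concave if, and only if, \eqref{E:3a} and \eqref{E:3b} hold for some $C$ with $A(t,u)=tu^p$ and $B(t,u)=W(t)F(u)$.
\end{itemize}
\end{theorem}

\begin{proof}
Replacing $F(u)$ by $F(u^r)$ and $p$ by $pr$ changes neither side of these equivalences (Remark~\ref{R:delta}). Taking $r$ large, we may assume that $p>1$, that $D(t,u)=W(t)F(u)$ is a gauge, and that $\norm{f(2^{-j}\cdot)}_D\les2^{j/4}\norm f_D$ for $j\ge1$. We have
\[
f^{\star\star}(t)\coloneqq\frac1t\int_0^tf^\star(s)\,ds\le\sum_{j\ge1}2^{-j}f^\star(2^{-j}t)\le3\sup_{j\ge1}2^{-j/2}f^\star(2^{-j}t),
\]
so Lemma~\ref{L:basic}(a) and (b) give $\norm{f^{\star\star}}_D\approx\norm f_D$. The function $u\mapsto\int_0^uF(v)\,dv/v$ is convex. As in \eqref{E:MO}, it follows that $\MM_D$ is convex on decreasing functions. Hence $f\mapsto\norm{f^{\star\star}}_D$ is an equivalent norm on $Z$ with the Fatou property. Now combine Lemma~\ref{L:RS} with Theorem~\ref{T:fact}.
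\end{proof}

Often $H$ can be replaced by a sum of values of $K$.

\begin{lemma}\label{L:sum}
In Case I, suppose that $V(t_{m+N})\ge2V(t_m)$ for some $N$ and all $m$. Then
\[
H(t_n,z/4)\le\sum_{m\le n}K(t_m,z)\le H(t_n,Cz).
\]
\end{lemma}

\begin{proof}
For each $s\le t_n$ there is $m\le n$ with $s\le t_m$ and $W(t_m)\le2W(s)$, whence $A(t_m,u/2)\le A(s,u)$. Therefore
\[
H(t_n,z)\le\sum_{m\le n}\int_{E_m}B(t_m,2uz)\frac{du}{u},\qquad E_m\coloneqq\bigl\{u\colon A(t_m,u)\le\min\{1,B(t_m,2uz)\}\bigr\}.
\]
The $m$-th integral is at most $\sup_{u\in E_m}B(t_m,2uz)$. On $E_m$ we have $B(t_m,2uz)\le B(t_m,4uz)-A(t_m,u)\le K(t_m,4z)$. This proves the first inequality.

For the second, take finitely many $u_m>0$, where $m\le n$, with $A(t_m,u_m)\le\min\{1,B(t_m,u_mz)\}$. Let $m(k)$ be the largest $m$ with $u_m\in[2^k,2^{k+1})$, if there is one, and put $\beta_k=B(t_{m(k)},2^{k+1}z)$. The assumption on $V$ gives $\sum_mB(t_m,u_mz)\les\sum_k\beta_k$. For $2^{k-1}<u<2^k$ we have $A(t_{m(k)},u)\le\min\{1,\beta_k\}$ and $B(t_{m(k)},8uz)\ge2\beta_k$. So $\sum_k\beta_k\le2H(t_n,8z)$, and the lemma follows.
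\end{proof}

If $W$ is doubling, then $t_{m+N}\ge2t_m$ for some $N$, so the lemma applies with $V(t)=t$. It turns \eqref{E:3b} into the integral condition of Theorem~\ref{C}. The other condition of Theorem~\ref{C} is \eqref{E:h}, by Lemma~\ref{L:Young}(c) and because $W\approx2^n$ on $J_n$. Thus Theorem~\ref{C} is proved.

\subsection{Classical Lorentz spaces}

For power functions the criterion reduces to a monotonicity condition. We call $U$ {\bf almost increasing} if $U(s)\les U(t)$ for $s\le t$.

\begin{corollary}
Let $0<p,q<\infty$, and let $W(t)=\int_0^tw$ and $V(t)=\int_0^tv$ be positive, finite and doubling. Then $\Lambda_q(v)$ factorizes through $\Lambda_p(w)$ if, and only if, one of the following holds:
\begin{itemize}
\item[(1)] $q=p$ and $V/W$ is almost increasing;
\item[(2)] $q<p$ and $V^{1/q}/W^{1/p+\varepsilon}$ is almost increasing for some $\varepsilon>0$.
\end{itemize}
\end{corollary}

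\begin{proof}
Put $U=V^{1/q}/W^{1/p}$, so that $R(t,\lambda)=\lambda^{1/q-1/p}/U(t)$. For $q<p$ let $1/r=1/q-1/p$.

Under (1), $H(t,c/U(t))=0$ for some $c>0$. Under (2), splitting the supremum in \eqref{E:H} over the blocks gives
\[
H(t,z)\les z^r\sum_m\ \sup_{s\in J_m,\,s\le t}U(s)^r\les(zU(t))^r .
\]
In both cases $R\les H^{-1}$, so \eqref{E:box} holds.

Conversely, assume factorization. There are infinitely many blocks, so \eqref{E:3a} forces $q\le p$. By \eqref{E:box} with $\lambda=1$, and Lemmas~\ref{L:basic}(c) and~\ref{L:Young}(c),
\[
R(t,1)\les H^{-1}(t,1)\le H^{-1}(s,1)\les R(s,1)\qquad(s\le t).
\]
Thus $U$ is almost increasing, which settles the case $q=p$.

Let $q<p$. The last display and Lemma~\ref{L:block} give $\norm{\one_{(0,t_n]}}_M\les U(t_n)$. Test this on $g=\max_{m\le n}\xi_m2^{-m/p}\one_{(0,t_m]}$, where $\xi\ge0$ is finitely supported. We have $\norm g_X\les\norm\xi_{\ell_p}$. Since $V(t_m)$ grows geometrically, $\norm g_Y^q\ges\sum_m(\xi_mU(t_m))^q$. Hence $\sum_{m\le n}U(t_m)^r\les U(t_n)^r$. These partial sums therefore grow geometrically, so $U(t_m)\les2^{-\varepsilon(n-m)}U(t_n)$ for some $\varepsilon>0$ and all $m\le n$. As $U$ is almost increasing, (2) follows.
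\end{proof}

For $\Lambda_q(v)=L_1$ we recover the normability criteria of \cite{CGS96} and \cite{Saw90}.

\subsection{Two examples}

\begin{example}[A correction term is needed]\label{X:error}
Let $F(u)=G(u)=\max\{u,u^2\}$, $W(t)=\sqrt t$ and $V(t)=t$. Both spaces are Banach Orlicz--Lorentz spaces with non-increasing weights. For $z(t)=\min\{t^{-1/4},t^{-1/2}\}$ we have $H(t,z(t))=0$. Since $F^{-1}(x)=\min\{x,\sqrt x\}$, inequality \eqref{E:box} holds with $g_0=\one_{(0,1]}$ and $f_0=0$. So $Y$ factorizes through $X$.

On the other hand, for $t<1$ we have $R(t,t)=t^{-1/2}$, while $H^{-1}(t,t)\le8K^{-1}(t,t)\le16t^{-1/4}$. Thus neither $B^{-1}\approx A^{-1}H^{-1}$ nor $B^{-1}\approx A^{-1}K^{-1}$ holds.
\end{example}

\begin{example}[Some hypothesis in Theorem~\ref{T:fact} is needed]\label{X:hyp}
Put
\[
\epsilon(t)=\frac1{(1+t)\log(e+t)},\qquad\Phi(t,u)=\frac u{1+t},\qquad\Psi(t,u)=\frac{u^2}{u+\epsilon(t)} .
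\]
Then $A(t,u)=W(t)u$ with $W(t)=\log(1+t)$, and $B(t,u)\approx t\Psi(t,u)$. Both gauges are admissible, and $B^{-1}(t,\lambda)\les\lambda/t+\epsilon(t)$. From $B(t,u)\le tu$ we get $H^{-1}(t,\lambda)\ge W(t)/t$. So \eqref{E:box} holds with $g_0(t)=\log^{-2}(e+t)$ and $f_0=0$.

Nevertheless, factorization fails. Let $J_n=\{2^n\le W<2^{n+1}\}$, and note that $\int_{J_n}\epsilon\approx1$ for $n\ge1$. Let $y=\epsilon/n$ on $J_n$ for $n\ge1$, and $y=\epsilon$ elsewhere. Then $y\in Y$, because $\Psi(t,y)\le y^2/\epsilon$. Suppose that $y\le fg$ with decreasing $f\in M$ and $g\in X$. The proof of Lemma~\ref{L:scale} uses only the form of $A$, so $g\le2^{-n}\gamma_n$ on $J_n$ with $\sum_n\gamma_n<\infty$. Hence $2^{-n}f\ge\epsilon/(n\gamma_n)$ on $J_n$. The functions $2^{-n}\one_{(0,t_{n+1}]}$ are bounded in $X$, and testing on them gives $\norm f_M\ges1/(n\gamma_n)$. This contradicts $\sum_n\gamma_n<\infty$.
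\end{example}

\section{{\bf What remains?}}\label{S:next}

\subsection{Vanishing Boyd index}

Theorems~\ref{T:mult} and~\ref{T:cover} hold for all the spaces $\Lambda_\Phi$. Theorem~\ref{T:fact} leaves out one case, which we have not settled.

\begin{problem}
Characterize the factorization of $\Lambda_\Psi$ through $\Lambda_\Phi$ when the lower Boyd index of $\Lambda_\Phi$ is zero and at least one of the two spaces is not an Orlicz--Lorentz space.
\end{problem}

Condition \eqref{E:box} is still necessary here, but by Example~\ref{X:hyp} it is not sufficient.

\subsection{Other base spaces}

The question in \cite[Section~6.3]{KT24} allows modulars $\norm{\Phi(\cdot,f^\star)}_Z$ with a rearrangement invariant space $Z$ in place of $L_1$. Some restriction on $Z$ or $\Phi$ is needed to make it a question about a special class, because otherwise {\it every} pair $E_0,E_1$ of rearrangement invariant Banach spaces with the Fatou property arises in this way.

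To see this, let $\psi_i$ be the fundamental function of $E_i$. For $\gamma=(i,n)\in\{0,1\}\times\mathbb Z$, choose disjoint sets $S_\gamma\subset(2^n,2^{n+1})$ of measure $\delta_\gamma^2$, where $\sum_\gamma\delta_\gamma\le1$ and $\sum_{\gamma\ne\gamma'}\min\{\delta_\gamma/\delta_{\gamma'},\delta_{\gamma'}/\delta_\gamma\}\le1$. Define
\[
\norm x_L\coloneqq\sum_{i=0,1}\Bigl\lVert\sum_n\frac{x_{i,n}}{\psi_i(2^n)}\one_{(2^n,2^{n+1})}\Bigr\rVert_{E_i},\qquad
\norm f_Z\coloneqq\Bigl\lVert\Bigl(\frac1{\delta_\gamma}\int_0^{\delta_\gamma^2}f^\star\Bigr)_\gamma\Bigr\rVert_L .
\]
Since $\norm x_{\ell_\infty}\le\norm x_L\le\norm x_{\ell_1}$, we have $\norm f_Z\le\norm f_\infty$ and $\norm x_L\le\norm{\sum_\gamma x_\gamma\delta_\gamma^{-1}\one_{S_\gamma}}_Z\le2\norm x_L$. Put $w_i=\psi_i+\sum_n\psi_i(2^n)\delta_{i,n}^{-1}\one_{S_{i,n}}$. Then $\norm{w_if^\star}_Z\approx\norm f_{E_i}$, so the functions $\Phi_i(t,u)=w_i(t)u$ produce $E_0$ and $E_1$.

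\begin{problem}
For which base spaces $Z$ do Theorems~\ref{A} and~\ref{B} have analogues that involve only $\Phi$, $\Psi$ and the norm of $Z$?
\end{problem}

\begin{thebibliography}{BRST23}

\bibitem[ACPS18]{ACPS18} A. Alberico, A. Cianchi, L. Pick and L. Slav\'{\i}kov\'a, {\it Sharp Sobolev type embeddings on the entire Euclidean space}, Commun. Pure Appl. Anal. {\bf 17} (2018), 2011--2037.

\bibitem[BE81]{BE81} R. Bar-Yehuda and S. Even, {\it A linear-time approximation algorithm for the weighted vertex cover problem}, J. Algorithms {\bf 2} (1981), 198--203.

\bibitem[BS88]{BS88} C. Bennett and R. Sharpley, {\it Interpolation of Operators}, Academic Press, 1988.

\bibitem[BRST23]{BRST23} L. Bernal-Gonz\'alez, D. L. Rodr\'{\i}guez-Vidanes, J. B. Seoane-Sep\'ulveda and H.-J. Tag, {\it New results in analysis of Orlicz--Lorentz spaces}, arXiv:2312.13903.

\bibitem[CGS96]{CGS96} M. J. Carro, A. Garc\'{\i}a del Amo and J. Soria, {\it Weak-type weights and normable Lorentz spaces}, Proc. Amer. Math. Soc. {\bf 124} (1996), 849--857.

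\bibitem[DR00]{DR00} P. B. Djakov and M. S. Ramanujan, {\it Multipliers between Orlicz sequence spaces}, Turkish J. Math. {\bf 24} (2000), 313--319.

\bibitem[GE98]{GE98} K.-G. Grosse-Erdmann, {\it The Blocking Technique, Weighted Mean Operators and Hardy's Inequality}, Lecture Notes in Math. 1679, Springer, 1998.

\bibitem[KLR14]{KLR14} A. Kami\'nska, K. Le\'snik and Y. Raynaud, {\it Dual spaces to Orlicz--Lorentz spaces}, Studia Math. {\bf 222} (2014), 229--261.

\bibitem[KMP03]{KMP03} A. Kami\'nska, L. Maligranda and L.-E. Persson, {\it Indices, convexity and concavity of Calder\'on--Lozanovskii spaces}, Math. Scand. {\bf 92} (2003), 141--160.

\bibitem[KT24]{KT24} T. Kiwerski and J. Tomaszewski, {\it A few last words on pointwise multipliers of Calder\'on--Lozanovski\u{\i} spaces}, arXiv:2410.01420.

\bibitem[KLM14]{KLM14} P. Kolwicz, K. Le\'snik and L. Maligranda, {\it Pointwise products of some Banach function spaces and factorization}, J. Funct. Anal. {\bf 266} (2014), 616--659.

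\bibitem[KLM19]{KLM19} P. Kolwicz, K. Le\'snik and L. Maligranda, {\it Symmetrization, factorization and arithmetic of quasi-Banach function spaces}, J. Math. Anal. Appl. {\bf 470} (2019), 1136--1166.

\bibitem[LT17]{LT17} K. Le\'snik and J. Tomaszewski, {\it Pointwise multipliers of Orlicz function spaces and factorization}, Positivity {\bf 21} (2017), 1563--1573.

\bibitem[LT21]{LT21} K. Le\'snik and J. Tomaszewski, {\it Pointwise multipliers of Musielak--Orlicz spaces and factorization}, Rev. Mat. Complut. {\bf 34} (2021), 489--509.

\bibitem[LT79]{LT79} J. Lindenstrauss and L. Tzafriri, {\it Classical Banach Spaces II}, Springer, 1979.

\bibitem[Loz69]{Loz69} G. Ya. Lozanovski\u{\i}, {\it On some Banach lattices}, Siberian Math. J. {\bf 10} (1969), 419--431.

\bibitem[MS92]{MS92} S. J. Montgomery-Smith, {\it Comparison of Orlicz--Lorentz spaces}, Studia Math. {\bf 103} (1992), 161--189.

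\bibitem[MS95]{MS95} S. J. Montgomery-Smith, {\it Boyd indices of Orlicz--Lorentz spaces}, arXiv:math/9412215.

\bibitem[Mus83]{Mus83} J. Musielak, {\it Orlicz Spaces and Modular Spaces}, Lecture Notes in Math. 1034, Springer, 1983.

\bibitem[MPT23]{MPT23} V. Musil, L. Pick and J. Tak\'a\v{c}, {\it Optimality problems in Orlicz spaces}, arXiv:2209.14208.

\bibitem[Ray92]{Ray92} Y. Raynaud, {\it On Lorentz--Sharpley spaces}, Israel Math. Conf. Proc. {\bf 5} (1992), 207--228.

\bibitem[Rei81]{Rei81} S. Reisner, {\it A factorization theorem in Banach lattices and its application to Lorentz spaces}, Ann. Inst. Fourier {\bf 31} (1981), 239--255.

\bibitem[Saw90]{Saw90} E. Sawyer, {\it Boundedness of classical operators on classical Lorentz spaces}, Studia Math. {\bf 96} (1990), 145--158.

\bibitem[Sch10]{Sch10} A. R. Schep, {\it Products and factors of Banach function spaces}, Positivity {\bf 14} (2010), 301--319.

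\end{thebibliography}

\end{document}
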